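# Decoupling without $\epsilon$-loss for the surface $(r,s,t,r^2,s^2+rt)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\ell^pL^p$ decoupling constant of the surface $(r,s,t,r^2,s^2+rt)$ up to a bounded factor for every $p\neq4,6$. At $p=4$ and $p=6$ we show that a logarithmic loss is necessary and that a power of a logarithm suffices. This removes the factor $\delta^{-\epsilon}$ from a theorem of Guo, Oh, Roos, Yung and Zorin-Kranich at every exponent.

## 1. Introduction

Let $Q(r,s,t)=(r^2,s^2+rt)$. Given a dyadic $\delta\in(0,1]$, attach to each dyadic cube $\theta\subset[0,1]^3$ of side $\delta$ a function $f_\theta$ on $\mathbb R^5$ with
$$\operatorname{supp}\widehat{f_\theta}\subset\{(\xi,\eta):\xi\in\theta,\ |\eta-Q(\xi)|_\infty\le\delta^2\}.\tag{1.1}$$
Let $\mathcal D(\delta,p)$ be the best constant in
$$\Big\|\sum_\theta f_\theta\Big\|_p\le\mathcal D(\delta,p)\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p},$$
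and put
$$\gamma(p)=\begin{cases}\frac32-\frac3p,&2\le p\le4,\\ \frac52-\frac7p,&4\le p\le6,\\ 3-\frac{10}p,&6\le p\le\infty.\end{cases}$$

### 1.1. Previous results

The main theorem of [GORYZ], together with the examples in that paper, says that
$$\delta^{-\gamma(p)}\lesssim\mathcal D(\delta,p)\lesssim_\epsilon\delta^{-\gamma(p)-\epsilon}.\tag{1.2}$$
Guo, Oh, Zhang and Zorin-Kranich [GOZZ] later found the decoupling exponents of all tuples of quadratic forms, again with a loss $\delta^{-\epsilon}$.

More is known for the parabola. Guth, Maldague and Wang [GMW] reduced the loss to a power of a logarithm. Deng, Fan, Guo, Guo and Luo [DFGGL] and Li and Yung [LY] found the sharp discrete restriction constant. Du [Du] proved decoupling with constant loss for $p<6$ and a weak-type bound at $p=6$.

Applied one variable at a time, these results settle the range $p>6$ for our surface and give a logarithmic bound at $p=6$. For $2<p<6$ they only give the exponent $2-4/p$, which is larger than $\gamma(p)$. We know of no improvement on (1.2) in that range.

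### 1.2. The main decoupling inequality

**Theorem 1.1.** *Let $\delta\le1/2$ be dyadic.*

1. *If $2\le p\le\infty$ and $p\ne4,6$, then $\mathcal D(\delta,p)\sim_p\delta^{-\gamma(p)}$.*
2. *If $p=4$ or $p=6$, then for an absolute constant $C$,*
$$\delta^{-\gamma(p)}(\log\delta^{-1})^{1/p}\lesssim\mathcal D(\delta,p)\lesssim\delta^{-\gamma(p)}(\log\delta^{-1})^{C}.$$
*For $p=6$ one may take $C=2$.*

Thus the loss in (1.2) can be dropped exactly when $p\neq4,6$. We do not determine the power of the logarithm at these two exponents. Nor do we treat the other pairs of forms classified in [GORYZ].

### 1.3. Novelty of the proof

We bound the normalized decoupling constant by a constant plus half of itself. The estimates with $\epsilon$-loss are used only where a power gain pays for them.

The main obstacle is the plane $r=0$. For $p\le4$, functions with frequencies near this plane are as bad as generic ones. A broad–narrow induction as in [BG] therefore loses a constant at every scale. We show instead that two slabs at distance $2^{-j}$ in the $r$ variable interact with a gain $2^{-cj}$. The reason is that their product cannot concentrate on a sparse set (Lemma 4.1). For $p\ge4$ we also estimate the level sets of the square function in $r$.

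Separating only the variable $r$, and alternating between $s$ and $(r,t)$, are ideas from [GORYZ]. The high–low decomposition and the pruning come from [GMW]. Stopping at an absolute threshold also appears in [DFGGL] and [LY].

## 2. Proof of the upper bounds

**Notation.** Write $\delta=2^{-n}$, $N=2^n$ and $q=p/2$. The variables dual to $(r,s,t,\eta_1,\eta_2)$ are $(x_1,x_2,x_3,y_1,y_2)$. The constants $c,C>0$ may depend on $p$.

Let $\mathcal P_k$ and $\mathcal I_k$ be the dyadic cubes in $[0,1]^3$ and the dyadic intervals in $[0,1]$ of side $2^{-k}$. We identify an interval $J$ with the slab $J\times[0,1]^2$. Always $\theta\in\mathcal P_n$ and $I\in\mathcal I_n$. For $J,J'\in\mathcal I_j$, write $J\sim J'$ if $2^{-j}\le\operatorname{dist}(J,J')\le4\cdot2^{-j}$. Put
$$f_\omega=\sum_{\theta\subset\omega}f_\theta,\qquad f=f_{[0,1]},\qquad S_J=\sum_{I\subset J}|f_I|^2,\qquad S=S_{[0,1]},$$
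$$D_p(n)=\max_{0\le m\le n}\big(2^{-m\gamma(p)}\mathcal D(2^{-m},p)\big)^p\ge1,\qquad\mathcal N_p=N^{p\gamma(p)}\sum_\theta\|f_\theta\|_p^p.$$
Rescaling gives
$$\sum_{\tau\in\mathcal P_k}\|f_\tau\|_p^p\le2^{-kp\gamma(p)}D_p(n-k)\,\mathcal N_p.\tag{2.1}$$
We may always assume that $n$ is large. The appendix contains the cited estimates and the standard facts we use, and it defines $\Pi_\tau$, $\varphi_P$, $\Phi_P$, $\psi_k$ and $\Delta_k$.

The theorem rests on four propositions.

**Proposition 2.1.** *Let $J\in\mathcal I_j$.*

*(a) If $2\le p\le4$ and $j=\lfloor0.6n\rfloor$, then $\|f_J\|_p^p\lesssim N^{3(q-1)}\sum_{\theta\subset J}\|f_\theta\|_p^p$.*

*(b) If $4\le p\le6$ and $j\le b\le\min(n,\frac{4j}{p-2})$, then*
$$\|f_J\|_p^p\lesssim_\epsilon2^{b(3(q-1)+\epsilon)}\sum_{\tau\in\mathcal P_b,\ \tau\subset J}\|f_\tau\|_p^p.$$

**Proposition 2.2.** *Let $2<p\le4$ and $1\le j\le0.6n$. Put $\mathcal B_j=\sum_{J\sim J'\in\mathcal I_j}\|f_Jf_{J'}\|_q^q$.*

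*(a) We have $\mathcal B_j\lesssim2^{-cj}D_p(n)\mathcal N_p$.*

*(b) If $p<4$, then $\mathcal B_j\le(C_{j,\nu}+\nu D_p(n))\mathcal N_p$ for every $\nu>0$.*

In the next two statements we assume $|f_\theta|\le1$ and put $\mathcal E=\sum_\theta\|f_\theta\|_2^2$.

**Proposition 2.3.** *For $\mu>0$ and $2\le\Lambda\le N$,*
$$\mu^2|\{S>\mu\}|\lesssim\big(n^7\Lambda^6+\Lambda^{-c}D_4(n)\big)N^3\mathcal E.$$

**Proposition 2.4.** *For $\mu=N^5/B^2$ with $B\ge2$,*
$$\mu^2|\{S>\mu\}|\lesssim_\epsilon B^\epsilon N^3\mathcal E.$$

*Proof of the upper bounds in Theorem 1.1 assuming Propositions 2.1–2.4.* The cases $p=2,\infty$ are trivial. To bound $D_p(n)$ uniformly, it suffices to prove for all large $n$ that
$$\|f\|_p^p\le\big(C+\tfrac12D_p(n)\big)\mathcal N_p.\tag{2.2}$$

**The range $2<p<4$.** Apply (A.6) with $m=\lfloor0.6n\rfloor$. Propositions 2.1(a) and 2.2(a) give, for any fixed $j_0$,
$$\|f\|_p\lesssim\mathcal N_p^{1/p}+2^{-cj_0}(D_p(n)\mathcal N_p)^{1/p}+\sum_{j\le j_0}\mathcal B_j^{1/p}.$$
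Choose $j_0$ large, and then use Proposition 2.2(b) with $\nu$ small. This proves (2.2).

**The exponent $p=4$.** Consider the sublinear operator $\mathcal T:(g_\theta)\mapsto S^{1/2}$, where $f_\theta=\Pi_\theta g_\theta$. It has norm $O(1)$ on $L^2$ and $O(N^{5/2})$ on $L^\infty$. By Proposition 2.3 it is of restricted weak type $4$ with constant $O((WN^3)^{1/4})$, where $W=n^7\Lambda^6+\Lambda^{-c}D_4(n)$.

Since $N^{1/n}=2$, it is also of restricted weak type $4\pm1/n$ with a comparable constant. Marcinkiewicz interpolation between these two exponents costs a power of $n$. Córdoba's inequality in the planes $(x_1,y_1)$ gives $\|f\|_4^4\lesssim\|S\|_2^2$. Hence
$$\|f\|_4^4\lesssim n^{C}\big(n^7\Lambda^6+\Lambda^{-c}D_4(n)\big)\mathcal N_4.$$
Taking $\Lambda$ to be a large power of $n$ gives $D_4(n)\lesssim n^{C}$.

**The range $4<p<6$.** Suppose that $|f_\theta|\le1$. Then $S\le N^5$, and Proposition 2.4 gives $\|S\|_q^q\lesssim N^{5q-7}\mathcal E$ for every $q>2$. Marcinkiewicz interpolation for $\mathcal T$ yields, for arbitrary $f_\theta$,
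$$\|S\|_q^q\lesssim\mathcal N_p.\tag{2.3}$$
Put $\beta=4/(p-2)>1$ and $b(k)=\min(\lfloor\beta k\rfloor,n)$. Since $p\gamma(p)=5q-7$, Proposition 2.1(b) and (2.1) give
$$\sum_{J\in\mathcal I_k}\|f_J\|_p^p\lesssim2^{-(2(q-2)-\epsilon)b(k)}D_p(n)\mathcal N_p.\tag{2.4}$$
Apply (A.6) with a large constant $m$. By (2.4), its first term contributes at most $C2^{-cm}D_p(n)\mathcal N_p$ to $\|f\|_p^p$. It remains to treat finitely many pairs $J\sim J'$. From now on, implicit constants may depend on $m$.

Let $K=2^{k_0}$ be a large constant. Split $f_J$ and $f_{J'}$ smoothly into pieces $f_\ell$ of width $1/K$ in $r$. Let $V$ be the square of side $K$ in the plane $(x_1,y_1)$, and put $T=\sum_\ell|f_\ell|^2*\Phi_V$. The Fourier supports of the products $f_\ell f_{\ell'}$, with one factor from each slab, have bounded overlap in that plane. So
$$|f_Jf_{J'}|^2*\varphi_V\lesssim T^2,\qquad|f_Jf_{J'}|\lesssim KT.$$
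Put $F=|f_J|^2+|f_{J'}|^2$. By Bessel's inequality, $\sum_\ell|f_\ell|^2$ is bounded by a weighted average of $F$ in $x_1$ at scale $K$. As $T$ varies slowly on translates of $V$, we obtain
$$\|f_Jf_{J'}\|_q^q\lesssim K^{q-2}\|T\|_q^q\lesssim K^{q-2}\|F*\psi^{(1)}_{k_0}\|_q^q.$$

Now write $\psi^{(1)}_{k_0}=\psi^{(1)}_n+\sum_{k_0\le k<n}\Delta^{(1)}_k$. By (A.2) and (2.3), $\|F*\psi_n^{(1)}\|_q^q\lesssim\mathcal N_p$. By (A.5) and (2.4),
$$K^{q-2}\|F*\Delta_k^{(1)}\|_q^q\lesssim2^{(q-2)(k_0+k-2b(k))+\epsilon b(k)}D_p(n)\mathcal N_p\lesssim2^{-ck}D_p(n)\mathcal N_p.$$
The last step uses $k\le b(k)$ and $k_0\le(b(k)+1)/\beta$, which hold once $n\ge\beta k_0$. Summing in $k$ gives
$$\|f_Jf_{J'}\|_q^q\lesssim\big(K^{q-2}+K^{-c}D_p(n)\big)\mathcal N_p.$$
A large choice of $K$ proves (2.2).

**The range $p\ge6$.** Decouple $r$ by (A.7) in the planes $(x_1,y_1)$. Then decouple $t$ by flat decoupling. On each remaining box, $rt$ is affine up to $O(\delta^2)$, so (A.7) decouples $s$. The total cost, raised to the power $p$, is $N^{(p-4)+(p-2)+(p-4)}=N^{3p-10}$. When $p=6$ there is an extra factor $n^{12}$. ∎

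## 3. Decoupling on slabs

*Proof of Proposition 2.1(a).* By interpolation with $p=2$, it suffices to take $p=4$. Expand $\|\sum_\omega f_\omega\|_4^4$ for a family of boxes $\omega$. A quadruple of boxes contributes only if it contains points $\xi,\ \xi+u+v,\ \xi+u,\ \xi+v$ with
$$u_rv_r=O(\delta^2),\qquad2u_sv_s+u_rv_t+u_tv_r=O(\delta^2).\tag{3.1}$$
If each box lies in $O(M)$ such quadruples, then $\|\sum f_\omega\|_4^4\lesssim M\sum\|f_\omega\|_4^4$ by the arithmetic–geometric mean inequality. Let $\sigma=2^{-j}\sim\delta^{0.6}$. We cut in three steps.

First cut $t$ into intervals of length $\sigma$. Here $M\lesssim\sigma^{-2}$.

Next cut $s$ into intervals of length $\delta$. Now (3.1) forces $u_sv_s=O(\sigma^2)$, so $M\lesssim N+N^2\sigma^2\log N\lesssim N$.

Finally cut $r$ and $t$ into intervals of length $\delta$. Now $u_sv_s=O(\delta^2)$. Put $L=\sigma/\delta$, and assume by symmetry that $|u_r|\le|v_r|$. The case $v_r=O(\delta)$ gives $O(L^2)$ quadruples. If $|v_r|=m\delta+O(\delta)$ with $m$ large, then (3.1) gives $|u_r|\lesssim\delta/m$ and $|u_t|\lesssim\delta+\sigma/m^2$. Hence
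$$M\lesssim L^2+\sum_{1\le m\lesssim L}L(1+L/m^2)\lesssim L^2.$$
The product of the three bounds is $O(N^3)$. ∎

*Proof of Proposition 2.1(b).* We record each cost raised to the power $p$. Flat decoupling of $t$ to length $2^{-j}$ costs $2^{2j(q-1)}$.

Now $rt$ is affine up to $O(2^{-2j})$. So (A.8), with $R=2^{2j}$ and $\alpha=b/(2j)$, decouples $s$ to length $2^{-b}$ at cost $2^{b(q-1+\epsilon)}$.

Now $s^2$ is affine up to $O(2^{-2b})$. So (A.9), after rescaling, decouples $(r,t)$ to squares of side $2^{-b}$ at cost $2^{(b-j)(2(q-1)+\epsilon)}$. Multiplying the three costs proves the claim. ∎

## 4. The gain for separated slabs

Proposition 2.2 follows from an $L^2$ estimate on sparse sets.

**Lemma 4.1.** *Let $L,B\ge1$ and $R=2^{2j}L^2$. Let $f_1,f_2$ have Fourier support in*
$$\{|\xi|\lesssim1,\ |\eta-Q(\xi)|\lesssim2^{-j}/R\},$$
*with $r$ restricted to two intervals of length $O(2^{-j})$ at distance $\sim2^{-j}$. Let $X\subset\mathbb R^5$. Suppose that, for each fixed $y$, the set $X$ has density $O(1/B)$ in every cube of side $L$ in the variables $x$. Then*
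$$\int_X|f_1f_2|\lesssim_\epsilon R^\epsilon B^{-1/8}\|f_1\|_2\|f_2\|_2.$$

*Proof of Proposition 2.2 assuming Lemma 4.1.* Let $L=2^l$, $B=L^{(q-1)/(2q)}$ and $b=\lceil3j/2\rceil+l$. For (a) we may assume that $j$ is large, and we take $l=\lfloor j/10\rfloor$. For (b) we take $l$ to be a large constant. In both cases $j+2\le b\le n$ when $n$ is large.

Fix $J\sim J'$. For each $y$, tile $\mathbb R^3$ by cubes of side $L$. Let $X$ be the set where $|f_Jf_{J'}|$ exceeds $B$ times its average over the corresponding cube. By Chebyshev's inequality, $X$ satisfies the hypothesis of Lemma 4.1.

Keep $X$ fixed and consider the bilinear operator
$$(g,h)\mapsto1_X\sum_{\tau\in\mathcal P_b,\ \tau\subset J}\Pi_\tau g_\tau\ \sum_{\tau\in\mathcal P_b,\ \tau\subset J'}\Pi_\tau h_\tau.$$
Since $2^{-2b}\le2^{-j}/R$, it maps $\ell^2L^2\times\ell^2L^2$ to $L^1$ with norm $O(2^{\epsilon b}B^{-1/8})$.

It also maps $\ell^{p_1}L^{p_1}\times\ell^{p_1}L^{p_1}$ to $L^{p_1/2}$ with norm $O(2^{6b(1/2-1/p_1)+\epsilon b})$ for some $p_1>p$. In case (a), take $p_1=4.2$ and use Proposition 2.1(b), noting that $b\le1.6j+1$. In case (b), take $p_1=4$ and use (1.2). Interpolation and (2.1) give
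$$\sum_{J\sim J'}\int_X|f_Jf_{J'}|^q\lesssim2^{\epsilon b}B^{-c}D_p(n)\mathcal N_p.\tag{4.1}$$

Outside $X$, the product is at most $B$ times the average of $|f_J|^2+|f_{J'}|^2$ over the cube. The contribution to $\mathcal B_j$ is therefore $O(B^q\sum_J\||f_J|^2*\psi_l\|_q^q)$. Write $\psi_l=\psi_n+\sum_{l\le k<n}\Delta_k$. Each slab contains $2^{-j}N^3$ cubes $\theta$, so (A.2) and Hölder's inequality give
$$\sum_J\||f_J|^2*\psi_n\|_q^q\lesssim2^{-j(q-1)}\mathcal N_p.$$
By (A.4) and (2.1), applied to each $f_J$,
$$\sum_J\||f_J|^2*\Delta_k\|_q^q\lesssim2^{-k(q-1)}D_p(n)\mathcal N_p.$$
Together with (4.1), these give
$$\mathcal B_j\lesssim\Big(L^{(q-1)/2}2^{-j(q-1)}+\big(L^{-(q-1)/2}+2^{\epsilon b}B^{-c}\big)D_p(n)\Big)\mathcal N_p.$$
With $\epsilon$ small, this proves both assertions. ∎

*Proof of Lemma 4.1.* Translation in $r$ acts on space by a shear in $x$, which preserves the hypothesis on $X$. So assume $|r|\lesssim2^{-j}$. Cut the two intervals into intervals $\ell$ of length $1/R$ with centers $r_\ell$. Let $f_\ell$ be the corresponding Fourier projections.

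*Step 1: averaging in $(x_1,y_1)$.* Let $V=\{|x_1|\le R,\ |y_1|\le2^jR\}$. In these variables, $f_\ell$ has Fourier support in $(r_\ell,r_\ell^2)+CV^*$. The sums of two such boxes, one from each interval, have bounded overlap. Hence $|f_1f_2|^2*\varphi_V\lesssim T_1T_2$, where $T_i=\sum_\ell|f_\ell|^2*\Phi_V$ is summed over the pieces of $f_i$. By Cauchy–Schwarz,
$$\int_X|f_1f_2|\lesssim\int w\,(T_1T_2)^{1/2},\qquad w=(1_X*\varphi_V)^{1/2}\le1.$$

*Step 2: averaging in $x_2$.* Let $\overline T_i$ be the convolution of $T_i$ in $x_2$ with $\varphi_{[-\sqrt R,\sqrt R]}$. The set $Y_i=\{T_i>B^{3/8}\overline T_i\}$ has density $O(B^{-3/8})$ in every $x_2$-interval of length $\sqrt R$.

Fix $x_1$, $y_1$ and $x_3+r_\ell y_2$. As a function of $(x_2,y_2)$, the piece $f_\ell$ then has Fourier support within $O(1/R)$ of the parabola. Applying (A.10) to translates of $Y_i$, we get
$$\int_{Y_i}T_i=\sum_\ell\int|f_\ell|^2\,(1_{Y_i}*\Phi_V)\lesssim R^\epsilon B^{-1/4}\|f_i\|_2^2.$$
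So $Y_1\cup Y_2$ contributes an acceptable amount. The rest contributes at most $B^{3/8}\int w(\overline T_1\overline T_2)^{1/2}$.

*Step 3: transversality in $(x_3,y_2)$.* Let $P=V\times\{|x_2|,|y_2|\le\sqrt R,\ |x_3|\le L\}$. The summand of $\overline T_i$ indexed by $\ell$ has frequencies $(\zeta,\eta)$ with
$$(\zeta_r,\eta_1)\in CV^*,\qquad|\zeta_s|\lesssim R^{-1/2},\qquad|\eta_2-r_\ell\zeta_t|\lesssim R^{-1/2}=2^{-j}/L.$$
Suppose that a frequency of $\overline T_1$ and a frequency of $\overline T_2$ have their sum in $P^*$. Since $|r_\ell-r_{\ell'}|\sim2^{-j}$, both satisfy $|\zeta_t|\lesssim1/L$. Thus both lie in $CP^*$.

Therefore $(\overline T_1\overline T_2)*\varphi_P$ is unchanged if both factors are smoothly projected to $CP^*$. It follows that
$$(\overline T_1\overline T_2)*\varphi_P\lesssim(\overline T_1*\Phi_P)(\overline T_2*\Phi_P).$$
All three $x$-sides of $P$ have length at least $L$, so $w^2*\varphi_P\lesssim1/B$. Two applications of Cauchy–Schwarz give
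$$\int w(\overline T_1\overline T_2)^{1/2}\le\int(w^2*\varphi_P)^{1/2}\big((\overline T_1\overline T_2)*\varphi_P\big)^{1/2}\lesssim B^{-1/2}\|f_1\|_2\|f_2\|_2.\qquad∎$$

## 5. Level sets of the square function

Let $f^\pm=\sum_I\pm f_I$, with independent random signs. For disjoint $J$ and $J'$,
$$S_JS_{J'}=\mathbb E|f^\pm_Jf^\pm_{J'}|^2,\qquad\Big(\sum_I|f_{I\cap\omega}|^2\Big)^2\le\mathbb E|f_\omega^\pm|^4.\tag{5.1}$$
This transfers the $L^4$ estimates for $f$ to square functions.

### 5.1. A local bilinear estimate

Fix $J\sim J'$ in $\mathcal I_j$. For $0\le k\le n$, let $\Phi_k$ be the weight of the cube $[-2^k,2^k]^5$, and put
$$G_k=\sum_{I\subset J\cup J'}\sum_{\tau\in\mathcal P_k}|f_{I\cap\tau}|^2,\qquad H_k=G_k*\Phi_k.$$
Each $I$ meets $2^{2k}$ cubes $\tau$. Hence
$$S_J+S_{J'}\le2^{2k}G_k\lesssim2^{2k}H_k.\tag{5.2}$$

**Lemma 5.1.** *If $\mathcal C\subset\mathbb R^5$ is a cube of side $2^k$ and $z\in\mathcal C$, then*
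$$|\{S_JS_{J'}>\mu^2\}\cap\mathcal C|\lesssim2^j2^{k/3}\big(H_k(z)/\mu\big)^{5/3}|\mathcal C|.$$

*Proof.* Put $R=2^k$ and fix $(x_1,y_1)$ in the projection of $\mathcal C$. Multiply $f_I$ by a Schwartz function of $(x_2,x_3,y_2)$ that is adapted to $\mathcal C$ and has frequencies $O(1/R)$. The result $u_I$ has Fourier support in $\{|\eta_2-s^2-r_It|\lesssim1/R\}$. By local orthogonality,
$$M:=R^{-1}\sum_{I\subset J\cup J'}\|u_I\|_2^2\lesssim R^2H_k(z).$$
Define
$$\alpha_I(x_3,y_2)=\|u_I\|_{L^{10/3}(dx_2)}^2,\qquad w_I(a)=R^{-1}\iint|u_I(x_2,a-r_Iy_2,y_2)|^2\,dx_2\,dy_2.$$
The one-dimensional $L^{10}_yL^{10/3}_x$ Strichartz estimate gives
$$\int\alpha_I(a-r_Iy_2,y_2)^5\,dy_2\lesssim w_I(a)^5.$$
Let $W_1=\sum_{I\subset J}w_I$ and $\Gamma_1=\sum_{I\subset J}\alpha_I^5w_I^{-4}$, with $w_I$ evaluated at $x_3+r_Iy_2$. Define $W_2$ and $\Gamma_2$ in the same way from $J'$. Integrating in $(x_3,y_2)$, we have
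$$\int\Gamma_i\lesssim M,\qquad\int W_1W_2=\sum_{I\subset J,\ I'\subset J'}\frac{\|w_I\|_1\|w_{I'}\|_1}{|r_I-r_{I'}|}\le2^jM^2.$$
Also $\sum_{I\subset J}\alpha_I\le W_1^{4/5}\Gamma_1^{1/5}$, and similarly for $J'$. Use the Cauchy–Schwarz and Minkowski inequalities in $x_2$, and then Hölder's inequality. This gives
$$\int\Big(\sum_{I\subset J}|u_I|^2\sum_{I\subset J'}|u_I|^2\Big)^{5/6}\le\int(W_1W_2)^{2/3}(\Gamma_1\Gamma_2)^{1/6}\lesssim2^jM^{5/3}.$$
Divide by $R^3$, average over $(x_1,y_1)$, and apply Chebyshev's inequality. ∎

### 5.2. Proof of Proposition 2.3

Since $\|S\|_1\lesssim\mathcal E$, we may assume $\mu=A^2N^3$ with $A\ge1$. Let $\widetilde\Phi_\tau$ be the weight of the box $\mathcal U_\tau^*$, with decay exponent $10$ in place of $100$. Put
$$\widetilde H_k^I=\sum_{\tau\in\mathcal P_k}|f_{I\cap\tau}|^2*\widetilde\Phi_\tau,\qquad\widetilde H_k=\sum_I\widetilde H_k^I.$$
Then $\widetilde H_k$ changes by a bounded factor on cubes of side $2^{k+1}$. Moreover $H_k\lesssim\widetilde H_k$ for every pair $J\sim J'$, and $\widetilde H_n\lesssim N^3$. Fix a large constant $C_0$, and let $k_1=\min(n,\lceil\log_2(\Lambda A)\rceil)$.

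*The set $U_0=\{S>\mu,\ \widetilde H_{k_1}\le C_0N^3\}$.* At a point of $U_0$, the intervals $I$ with $|f_I|\le1$ or $|f_I|^2\le A^2\widetilde H_{k_1}^I/(4C_0)$ contribute at most $\mu/2$ to $S$. Hence
$$\mu|U_0|\lesssim\sum_I\sum_\lambda\lambda^2|U_{I,\lambda}|,\qquad U_{I,\lambda}=\{|f_I|>\lambda,\ \widetilde H^I_{k_1}\le16C_0\lambda^2/A^2\},$$
where $\lambda$ runs over $O(n)$ dyadic values.

Let $h=C_1\lambda/A^2$. For $\tau\in\mathcal P_{k_1}$, put $g_\tau=\Pi_\tau(f_{I\cap\tau}1_{\{|f_{I\cap\tau}|\le h\}})$. If $C_1$ is large, then on $U_{I,\lambda}$,
$$\Big|f_I-\sum_\tau g_\tau\Big|\le Ch^{-1}\widetilde H_{k_1}^I\le\lambda/2.$$
The cubes $\tau$ involved lie in a single slab. Flat decoupling in $t$, followed by (A.7) in $s$, gives
$$\lambda^6|U_{I,\lambda}|\lesssim n^62^{6k_1}\sum_\tau\|g_\tau\|_6^6\lesssim n^6(\Lambda A)^6h^4\sum_{\theta\subset I}\|f_\theta\|_2^2.$$
Therefore $\mu|U_0|\lesssim n^7\Lambda^6A^{-2}\mathcal E$, which is acceptable.

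*The remaining set.* It is empty if $k_1=n$, so assume $2^{k_1}\ge\Lambda A$. Apply (A.6) to the numbers $|f_I|^2$, with $m=\lfloor0.6n\rfloor$. Let $j_0=\lceil\frac19\log_2\Lambda\rceil$.

Consider the first term of (A.6) together with the terms with $j>j_0$. By (5.1) and Propositions 2.1(a) and 2.2(a), their sum has squared $L^2$ norm
$$O\big((1+\Lambda^{-c}D_4(n))N^3\mathcal E\big).$$
Chebyshev's inequality handles the set where this sum exceeds $\mu/2$. Every other point satisfies $S_JS_{J'}>(\mu/(8j_0))^2$ for one of $O(2^{j_0})$ pairs $J\sim J'$ with $j\le j_0$.

At each such point there is $k\in[k_1,n)$ with $\widetilde H_k>C_0N^3\ge\widetilde H_{k+1}$. Let $\Omega_k$ be the union of the dyadic cubes of side $2^{k+1}$ that contain a point with this property.

By (A.2), $|\widetilde H_k*\psi_n|\lesssim N^3$. So if $C_0$ is large, then $|\widetilde H_k-\widetilde H_k*\psi_n|\ge N^3$ on $\Omega_k$. Only the pieces $\widetilde H_k*\Delta_i$ with $k-O(1)\le i<n$ occur in this difference. The overlap count in the proof of (A.4), together with (5.1) and (2.1), gives
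$$\|\widetilde H_k*\Delta_i\|_2^2\lesssim2^{2i}\sum_{\tau\in\mathcal P_i}\mathbb E\|f_\tau^\pm\|_4^4\lesssim2^{-i}D_4(n)N^3\mathcal E.$$
Thus $|\Omega_k|\lesssim2^{-k}D_4(n)N^{-3}\mathcal E$.

Apply Lemma 5.1 at scale $2^{k+1}$ to each cube of $\Omega_k$ and each pair $J\sim J'$. The measure of the set in question, multiplied by $\mu^2$, is at most a constant times
$$A^4N^6\,2^{3j_0}\sum_{k\ge k_1}2^{k/3}A^{-10/3}|\Omega_k|\lesssim\Lambda^{-1/3}D_4(n)N^3\mathcal E.\qquad∎$$

### 5.3. Proof of Proposition 2.4

If $B\ge N^{1/100}$, the claim follows from (1.2) and (5.1). So assume $B<N^{1/100}$.

For $J\in\mathcal I_m$ we have $S_J\le2^{-m}N^5$. Apply (A.6) with $2^m\sim CB^2$. It shows that $\{S>\mu\}$ is covered by the sets
$$U=\{S_JS_{J'}>\mu_1^2\},\qquad\mu_1=\mu/(8m),\qquad J\sim J'\in\mathcal I_j,\quad j\le m.$$
Fix one such set.

Let $i$ be a large constant, and put $H_k^{\rm hi}=H_k-H_k*\psi^{(2)}_{k+i}$. Apply (A.2) in the variable $s$, and then Cauchy–Schwarz in $t$. For $k+i\le n$, this gives
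$$|H_k*\psi_{k+i}^{(2)}|\le C_22^iH_{k+i},$$
where $C_2$ is independent of $i$. Choose $i$ so that $2C_2\le2^{i/2}$. At every point, either $H_k\le2|H_k^{\rm hi}|$ or $H_k\le2^{3i/2}H_{k+i}$.

Suppose that the second alternative holds at $z$ for all $k=n-i,n-2i,\dots,n-a$. Since $H_n\lesssim N^3$, inequality (5.2) gives $S_J(z)+S_{J'}(z)\lesssim2^{-a/2}N^5$. For $z\in U$ this is impossible once $a\ge6\log_2B+C$.

So every $z\in U$ satisfies $H_k(z)\le2|H_k^{\rm hi}(z)|$ for some $k$ with $n-k\le6\log_2B+C$. In particular, $k\ge j$.

For such a point $z$, (5.2) gives $\mu_1\lesssim2^{2k}H_k(z)$. By Lemma 5.1, the dyadic cube $\mathcal C$ of side $2^k$ containing $z$ satisfies
$$\mu_1^2|U\cap\mathcal C|\lesssim2^{k+j}|\mathcal C|\,|H_k^{\rm hi}(z)|^2.$$
The function $H_k^{\rm hi}$ has frequencies $O(2^{-k})$. Hence the sum over these cubes is $O(2^{k+j}\|H_k^{\rm hi}\|_2^2)$.

Every frequency of $H_k^{\rm hi}$ satisfies $|\zeta_s|\ge2^{-k-i}$. For a given frequency, (A.3) therefore determines $s_\tau$ up to $O(2^{-k})$ from $(r_\tau,t_\tau)$. So the contributions of the cubes $\tau\subset J\cup J'$ have Fourier supports with overlap $O(2^{2k-j})$. By (5.1) and the rescaled form of (1.2),
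$$2^{k+j}\|H_k^{\rm hi}\|_2^2\lesssim2^{3k}2^{(3+\epsilon)(n-k)}\sum_{\theta\subset J\cup J'}\|f_\theta\|_4^4\lesssim B^{6\epsilon}N^3\sum_{\theta\subset J\cup J'}\|f_\theta\|_2^2.$$
Summing over $k$, $j$ and the pairs $J\sim J'$, and replacing $\mu_1$ by $\mu$, costs only a power of $\log B$. ∎

## 6. Lower bounds

The lower bound in Theorem 1.1(1) is part of (1.2). For part (2), let $\mathcal J_h(N)$ count the $2h$-tuples of points $\mathbf m_i\in\{0,\dots,N\}^3$ with
$$\sum_{i\le h}(\mathbf m_i,Q(\mathbf m_i))=\sum_{i>h}(\mathbf m_i,Q(\mathbf m_i)).$$
As recalled in [GORYZ, Section 1], $\mathcal J_h(N)\lesssim N^3\mathcal D(1/N,2h)^{2h}$. It therefore suffices to show
$$\mathcal J_2(N)\gtrsim N^6\log N,\qquad\mathcal J_3(N)\gtrsim N^{11}\log N.$$

For $h=2$, take the points $\mathbf m,\ \mathbf m+u+v,\ \mathbf m+u,\ \mathbf m+v$ with $u_r=0$ and $2u_sv_s+u_tv_r=0$. Here $\mathbf m$ and $v_t$ are free. The last equation has the solutions
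$$(u_s,v_s,u_t,v_r)=(ab,\ de,\ -2ad,\ be),\qquad\gcd(b,d)=1,$$
with $a,b,d,e$ positive integers. Each dyadic range of $b\sim d$ gives $\gtrsim N^2$ distinct solutions of size at most $N/10$. There are $\gtrsim\log N$ such ranges, which proves the first bound.

For $h=3$, the two equations involving only the first coordinates have $\gtrsim N^3\log N$ solutions [Bou]. The other twelve variables can be chosen in $\sim N^{12}$ ways. In the three remaining equations, the difference of the two sides takes $O(N^4)$ values. By Cauchy–Schwarz, zero is the most frequent value. This proves the second bound and completes the proof of Theorem 1.1. ∎

## Appendix A. Standard facts and cited estimates

### A.1. Interpolation and weights

Enlarging the sets in (1.1) by a bounded factor changes decoupling constants by a bounded factor; see [GORYZ, Appendix A]. Our proofs allow such enlarged supports.

For $\tau\in\mathcal P_k$, let $\mathcal U_\tau$ be a parallelepiped with three sides $\sim2^{-k}$ and two sides $\sim2^{-2k}$ that contains $\operatorname{supp}\widehat{f_\tau}$. Let $\Pi_\tau$ be a smooth Fourier multiplier adapted to $2\mathcal U_\tau$ and equal to $1$ on $\mathcal U_\tau$. Decoupling estimates are bounds for the operator $(g_\tau)\mapsto\sum\Pi_\tau g_\tau$, so they can be interpolated. *Flat decoupling* into $M$ parallel congruent boxes costs $M^{p-2}$ in the $p$-th power.

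Let $P$ be a centered box, possibly in a coordinate subspace, with dual box $P^*$. Let $\varphi_P\ge0$ be a Schwartz function adapted to $P$, with integral $1$, Fourier support in $P^*$, and $\varphi_P\gtrsim|P|^{-1}1_P$. Let $\Phi_P$ be the $L^1$-normalized weight $(1+|z|_P)^{-100}$.

For $F\ge0$, translation by $z$ changes $F*\Phi_P$ by at most a factor $(1+|z|_P)^{100}$. If $\widehat u$ is supported in a translate of $CP^*$, then $|u|^2\lesssim|u|^2*\Phi_P$. If the $P^*$-neighborhoods of the Fourier supports of functions $u_i$ have bounded overlap, then
$$\Big|\sum u_i\Big|^2*\varphi_P\lesssim\sum|u_i|^2*\varphi_P.\tag{A.1}$$

### A.2. Low and high frequencies

Let $\psi_k^{(i)}$ be the kernel in $x_i$ of a smooth cutoff equal to $1$ on $[-2^{-k},2^{-k}]$ and supported in twice that interval. Put
$$\psi_k=\psi_k^{(1)}\psi_k^{(2)}\psi_k^{(3)},\qquad\Delta_k=\psi_k-\psi_{k+1},\qquad\Delta_k^{(1)}=\psi_k^{(1)}-\psi_{k+1}^{(1)}.$$
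For $F\ge0$, the $L^q$ norm of a weighted average of $F$ in $x$ at scale $2^k$ is $O(\|F*\psi_k\|_q)$. This holds because $\varphi_P*\psi_k=\varphi_P$ for the cube $P=[-2^k,2^k]^3$.

After convolution with $\psi_k$ or $\Delta_k$, only the products $f_\tau\overline{f_{\tau'}}$ with $\tau,\tau'\in\mathcal P_k$ at distance $O(2^{-k})$ survive. Thus
$$\big||f|^2*\psi_k\big|\lesssim\sum_{\tau\in\mathcal P_k}|f_\tau|^2*|\psi_k|.\tag{A.2}$$
The same statements hold in a single variable, with intervals in place of cubes.

Let $(r_\tau,s_\tau,t_\tau)$ be the center of $\tau$. The frequencies $(\zeta,\eta)$ of a surviving product satisfy
$$\eta=\big(2r_\tau\zeta_r,\ 2s_\tau\zeta_s+t_\tau\zeta_r+r_\tau\zeta_t\big)+O(2^{-2k}).\tag{A.3}$$
If $|\zeta|\sim2^{-k}$, the second component of (A.3) allows only $O(2^{2k})$ cubes $\tau$. Insert smooth multipliers adapted to these supports, and interpolate between Plancherel's theorem and the triangle inequality in $L^1$. This gives
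$$\||f|^2*\Delta_k\|_q^q\lesssim2^{2k(q-1)}\sum_{\tau\in\mathcal P_k}\|f_\tau\|_p^p,\qquad1\le q\le2.\tag{A.4}$$
If $|\zeta_r|\sim2^{-k}$, the first component of (A.3) allows only $O(1)$ intervals $J\in\mathcal I_k$. Interpolating between $L^2$ and $L^\infty$ gives
$$\||f|^2*\Delta_k^{(1)}\|_q^q\lesssim2^{k(q-2)}\sum_{J\in\mathcal I_k}\|f_J\|_p^p,\qquad q\ge2.\tag{A.5}$$

### A.3. Separating the variable $r$

Let $F_I$ be complex numbers and put $F_J=\sum_{I\subset J}F_I$. For $m\le n$,
$$|F_{[0,1]}|\le3\max_{J\in\mathcal I_m}|F_J|+4\sum_{j=1}^m\ \max_{J\sim J'\in\mathcal I_j}|F_JF_{J'}|^{1/2}.\tag{A.6}$$
To see this, maintain at most three consecutive intervals. At each step, bisect them and keep a half maximizing $|F_J|$ together with its neighbors among the halves. Each of the at most four discarded halves is related by $\sim$ to the maximizing one.

### A.4. Cited estimates

We apply the following results on fibers and then use Fubini's theorem.

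**The parabola** [Du, Theorems 1.1 and 1.2]. Let $u=\sum u_\sigma$, where the $u_\sigma$ have Fourier support in the $N$ caps of size $N^{-1}\times N^{-2}$ along the parabola. Then
$$\|u\|_6\lesssim n\Big(\sum\|u_\sigma\|_6^2\Big)^{1/2},\qquad\lambda^6|\{|u|>\lambda\}|\lesssim\Big(\sum\|u_\sigma\|_\infty^2\Big)^2\sum\|u_\sigma\|_2^2.$$
Apply Hölder's inequality to the first bound, and Marcinkiewicz interpolation with $L^\infty$ to the second. This gives
$$\|u\|_6^6\lesssim n^6N^2\sum\|u_\sigma\|_6^6,\qquad\|u\|_p^p\lesssim N^{p-4}\sum\|u_\sigma\|_p^p\quad(p>6).\tag{A.7}$$

**Small caps** [DGW, Theorem 3.1]. Let $\widehat u$ be supported within $O(1/R)$ of a bounded arc of the parabola. Split $u$ into pieces $u_\sigma$ over arcs of length $R^{-\alpha}$, where $\frac12\le\alpha\le1$. For $2\le p\le2+2/\alpha$,
$$\|u\|_p^p\lesssim_\epsilon R^{\alpha(q-1)+\epsilon}\sum\|u_\sigma\|_p^p.\tag{A.8}$$
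Rounding $\alpha$ down to a finite net makes the constant uniform in $\alpha$.

**Two forms in two variables** [BD, Theorem 1.2]. The decoupling constant of $(r,t,r^2,rt)$, defined as in Section 1, satisfies
$$\mathcal D_{(r^2,rt)}(\delta,p)^p\lesssim_\epsilon\delta^{-2(q-1)-\epsilon},\qquad2\le p\le6.\tag{A.9}$$

**A weighted estimate** [CIW, Theorem 1.2]. The extension operator $E$ of a bounded arc of the parabola satisfies
$$\int_{B_R}|Eg|^2w\lesssim_\epsilon R^\epsilon\sup_T\Big(\int_Tw^{3/2}\Big)^{2/3}\|g\|_2^2,$$
where $T$ ranges over $R^{1/2}\times R$ rectangles. Let $u$ be as in (A.8), and let $Y\subset\mathbb R^2$ have density $O(\rho)$ in every axis-parallel square of side $R^{1/2}$. Localize $u$ to balls of radius $R$ and foliate its Fourier support by translates of the parabola. The estimate above then gives
$$\int_Y|u|^2\lesssim_\epsilon R^\epsilon\rho^{2/3}\|u\|_2^2.\tag{A.10}$$
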